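\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A$'$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\br}{\operatorname{br}}
\newcommand{\bloop}{\beta_c^{\mathsf{loop}}}
\newcommand{\blink}{\beta_c^{\mathsf{link}}}

\title{Loop vs.\ Bernoulli percolation on trees:\\ a short proof of strict inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the random loop model on a locally finite tree with the Bernoulli
percolation formed by the edges that carry a link. Klippel, Lees and M\"onch
proved that the loop threshold strictly exceeds the link threshold on
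supercritical Galton--Watson trees with finite mean, and on deterministic trees
that satisfy a capacity condition. We give a short elementary proof, which also
removes that condition: the inequality holds on every tree with branching number
in $(1,\infty)$, for every mixture of crosses and bars. The proof is a
first-moment bound. It rests on a pigeonhole argument with five links on one
edge, which yields a pruning probability that does not depend on the tree.
\end{abstract}

\section{Introduction}

In the \emph{random interchange process}, which goes back to Harris
\cite{Harris}, each edge of a graph transposes the particles at its endpoints at
the times of a Poisson process of rate $\beta$ on $[0,1)$. The basic question is
whether the resulting permutation has infinite cycles. On $\mathbb Z^d$ with
$d\ge5$, Elboim and Sly \cite{ES} showed that it does for large $\beta$.

A cycle can only use edges that carry a Poisson point, and these edges form
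Bernoulli percolation with parameter $1-e^{-\beta}$. Infinite cycles therefore
cannot appear before infinite clusters do. On the complete graph the two
transitions coincide asymptotically, by a theorem of Schramm \cite{Schramm}. On
graphs of bounded degree they are distinct, as shown by M\"uhlbacher \cite{Muhl}
and quantified by Betz, Klippel and Kraft \cite{BKK}.

Klippel, Lees and M\"onch \cite{KLM} went beyond bounded degree. Their main
theorem separates the two critical values on supercritical Galton--Watson trees
with finite offspring mean. We give a simpler proof of it, and obtain more:

\medskip
\noindent\emph{The critical values of loop and link percolation differ on every
locally finite tree whose branching number lies in $(1,\infty)$.}
\medskip

\noindent These statements are Theorems A and A$'$ below. The proof in
\cite{KLM} uses a local \emph{pruning} event, a refinement of M\"uhlbacher's
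blocking edges, which cuts a subtree off from the loop of the root. The event
requires certain time intervals to be free of links, so its probability vanishes
as the degrees grow. One must then show that most rays meet many vertices of low
degree. This is done there with a coupling to inhomogeneous percolation,
capacities of boundary sets, and a large-deviation estimate along a size-biased
spine.

We keep two ideas from \cite{KLM}: a pruning edge is placed below an edge with a
single link, and pruning is attempted only at every third level. The change is
that we ask for no empty intervals. We measure the positions of links along the
loops formed by the rest of the configuration, rather than along the time axis.
Whatever these loops look like, one or two random links on an edge leave its two
sides separated at random marked points with probability bounded below
(Lemma~\ref{lem:five}). Degrees then play no role, and a union bound finishes the
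proof.

As in \cite{KLM}, we treat the \emph{random loop model} of Ueltschi
\cite{Ueltschi}, without loop weights. Its links are the \emph{crosses} of
T\'oth's representation of the Heisenberg ferromagnet \cite{Toth} and the
\emph{bars} of Aizenman and Nachtergaele \cite{AN}. On regular trees, its phase
transition was studied by Angel \cite{Angel}, Hammond \cite{Hammond},
Bj\"ornberg and Ueltschi \cite{BU}, Hammond and Hegde \cite{HH}, and Betz,
Ehlert, Lees and Roth \cite{BELR}; for Galton--Watson trees see \cite{BEL}. The
use of single links to decouple a tree is familiar from \cite{BU,BELR}. So is the
fact that two links on an edge may or may not split a loop, depending on
orientations; see \cite{BU,BKLM}.

The Problem posed in \cite{KLM} asks whether the critical values differ exactly
when the boundary of the tree has finite positive dimension. Theorem A$'$ proves
that this condition is sufficient, with no regularity assumption. In dimension
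zero both values are infinite. We do not treat infinite dimension. In that regime
the thresholds of the interchange process are known to coincide on Galton--Watson
trees: see the partial converse \cite[Theorem B]{KLM} and its extension to all
infinite-mean offspring laws in \cite{KLM2}.

\paragraph{Outline of the remaining sections.}
Section~\ref{sec:model} introduces the model and the two theorems.
Section~\ref{sec:pruning} bounds the probability that the root loop visits a
given vertex. Section~\ref{sec:br} recalls two classical facts about the
branching number, and Section~\ref{sec:proofs} concludes.

\section{Model and main results}\label{sec:model}

Let $T$ be a locally finite tree with root $o$, and write $|v|$ for the distance
from $o$ to $v$. Fix $u\in[0,1]$ and $\beta>0$, and let $\T=[0,1)$ be the time
circle. Each edge carries a Poisson($\beta$) number of \emph{links}. Each link
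has a uniform time in $\T$, and is a \emph{cross} with probability $u$ and a
\emph{bar} otherwise. All these choices are independent.

A link at time $t$ on the edge $\{x,y\}$ cuts the circles $\{x\}\times\T$ and
$\{y\}\times\T$ at $t$ and reconnects the four loose ends. A cross joins
$(x,t\pm)$ to $(y,t\mp)$, and a bar joins $(x,t\pm)$ to $(y,t\pm)$. The resulting
curves are the \emph{loops}; on a finite tree they are all closed. Let $L_o$ be
the loop through $(o,0)$, and $|L_o|$ its length. An edge is \emph{retained} if
it carries a link, which has probability $p(\beta)=1-e^{-\beta}$. The two
critical values are
\begin{align*}
\bloop(T)&=\inf\{\beta:\P(|L_o|=\infty)>0\},\\
\blink(T)&=\inf\{\beta:\P(o\text{ lies in an infinite cluster of retained edges})>0\}.
\end{align*}

Our first statement is Theorem A of \cite{KLM}.

\begin{theoremA}
Let $u\in[0,1]$, and let $T$ be a Galton--Watson tree with offspring mean
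$m\in(1,\infty)$. Almost surely on survival,
\[
\bloop(T)>\blink(T)=-\log(1-m^{-1}).
\]
\end{theoremA}

We deduce it from a deterministic statement about the branching number $\br(T)$,
whose definition is recalled in Section~\ref{sec:br}. Define $q(\beta)$ by
\begin{equation}\label{eq:q}
q(\beta)^3=p(\beta)^3-\frac{\min\{\beta,3\}}{60}\,\bigl(\beta e^{-\beta}\bigr)^3 .
\end{equation}
The function $q$ is continuous on $[0,\infty)$. Since $\beta e^{-\beta}\le
p(\beta)$, it satisfies $0<q(\beta)<p(\beta)$ for $\beta>0$.

\begin{theoremAp}
Let $u\in[0,1]$, and let $T$ be a locally finite rooted tree with
$b=\br(T)\in(1,\infty)$. Then
\[
\bloop(T)\ \ge\ \beta_*(b):=\inf\{\beta\ge0:q(\beta)\ge 1/b\}\ >\ \blink(T).
\]
\end{theoremAp}

The boundary of $T$ has dimension $\log\br(T)$ \cite{Lyons}. Thus Theorem A$'$
contains the weighted pruning criterion of \cite[Section 4]{KLM}, and shows that
its branching-gap hypothesis can be dropped. For example, it covers the binary
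tree with $|v|$ leaves attached to each vertex $v$, where the pruning weights of
\cite{KLM} tend to zero along every ray.

\section{Pruning along a path}\label{sec:pruning}

All trees in this section are finite. We begin with a single edge.

\begin{lemma}\label{lem:five}
Let $e=\{x,y\}$ be an edge of a finite tree $H$. Let $s,t$ be uniform on $\T$,
independent of each other and of the links. Then
\[
\P\bigl(e\text{ is retained, and }(x,s),(y,t)\text{ lie on different loops}\bigr)
\ \ge\ \frac{\min\{\beta,3\}}{60}\,\beta e^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $r_n$ be the probability that $(x,s)$ and $(y,t)$ lie on different loops,
given that $e$ carries exactly $n$ links. The left-hand side is at least
$\beta e^{-\beta}(r_1+\frac\beta2r_2)$, so it suffices to show that
\begin{equation}\label{eq:union}
20\,r_1+30\,r_2\ge1 .
\end{equation}

Sample the time $t$, the configuration $\omega$ of links on the edges other than
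$e$, and five independent links $\ell_1,\dots,\ell_5$ on $e$. Almost surely all
times involved are distinct. Write $t_i$ for the time of $\ell_i$, and put
$x_i=(x,t_i)$ and $y_i=(y,t_i)$. A \emph{trial} consists of adding one or two of
the five links to $\omega$ and choosing the index $k$ of a link that was not
added. It \emph{succeeds} if $x_k$ and $(y,t)$ then lie on different loops. Since
$t_k$ is uniform and independent of $\omega$, $t$ and the added links, a trial
with $n$ links succeeds with probability $r_n$. There are $5\cdot4=20$ trials
with one link and $\binom52\cdot3=30$ with two. Hence \eqref{eq:union} follows
once we show that some trial always succeeds.

Suppose that all trials with one link fail. As $H$ is a tree, no loop of $\omega$
visits both $x$ and $y$. Adding $\ell_i$ alters only the loops through $x_i$ and
$y_i$. It can therefore connect $x_k$ to $(y,t)$ only if, in $\omega$, the point
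$x_k$ is on the loop of $x_i$ and $(y,t)$ is on the loop of $y_i$. This holds for
all $i\ne k$. So $x_1,\dots,x_5$ lie on one loop $\Gamma$ of $\omega$, and
$y_1,\dots,y_5$ lie on another loop $\Gamma'$.

Orient $\Gamma$ and $\Gamma'$. Cutting them at $x_i$ and $y_i$ leaves an incoming
and an outgoing end on each. Call $\ell_i$ \emph{coherent} if it joins the
incoming end of each loop to the outgoing end of the other. Reversing $\Gamma'$
exchanges coherent and incoherent links, so we may assume that at least three of
the five links are coherent. Among any three of five points on a circle, two are
not neighbours. Thus there are coherent links $\ell_i,\ell_j$ such that each of
the two arcs of $\Gamma$ between $x_i$ and $x_j$ contains a point $x_k$ with
$k\notin\{i,j\}$.

Add $\ell_i$ and $\ell_j$. By coherence, the arc of $\Gamma$ from $x_i$ to $x_j$
and the arc of $\Gamma'$ from $y_j$ to $y_i$ form a closed loop. The two arcs of
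$\Gamma$ therefore lie on different loops. At least one of these loops misses
$(y,t)$, and a point $x_k$ on the corresponding arc gives a successful trial.
\end{proof}

\begin{proposition}\label{prop:path}
For every vertex $v$ of a finite rooted tree,
$\P(L_o\text{ visits }v)\le q(\beta)^{|v|-2}$.
\end{proposition}

\begin{proof}
Divide the path from $o$ to $v$ into $\lfloor|v|/3\rfloor$ blocks of three
consecutive edges, ignoring any remainder. Consider a block with vertices
$w,x,y,z$, listed away from the root. Let $H$ be the component containing $x$ and
$y$ after the edges $\{w,x\}$ and $\{y,z\}$ are deleted. Call the block
\emph{pruning} if
\begin{itemize}
\item $\{w,x\}$ and $\{y,z\}$ carry exactly one link each, at times $s$ and $t$,
say;
\item $\{x,y\}$ is retained, and $(x,s)$ and $(y,t)$ lie on different loops of
the configuration restricted to $H$.
\end{itemize}
In that case $L_o$ does not visit $z$. Indeed, coming from the root it can enter
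$H$ only at $(x,s)$. It then traces the loop through $(x,s)$ of the restricted
configuration, which avoids $(y,t)$, until it is back at $(x,s)$ and returns to
$w$.

Call a block \emph{open} if its three edges are retained and it is not pruning.
If $L_o$ visits $v$, then every block is open. The first condition above has
probability $(\beta e^{-\beta})^2$. Given that condition, $s$ and $t$ are
independent, uniform, and independent of the links in $H$. By
Lemma~\ref{lem:five} and \eqref{eq:q}, a block is therefore open with probability
at most $q(\beta)^3$. Whether it is open depends only on the links on $\{w,x\}$,
$\{y,z\}$ and the edges of $H$. These edge sets are disjoint for different
blocks, so
\[
\P(L_o\text{ visits }v)\le q(\beta)^{3\lfloor|v|/3\rfloor}\le q(\beta)^{|v|-2}.
\qedhere
\]
\end{proof}

\section{Branching number and percolation on trees}\label{sec:br}

Let $T$ be infinite and locally finite. For a finite subtree $S$ containing $o$,
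let $\partial S$ be the finite set of vertices outside $S$ whose parent lies in
$S$. The \emph{branching number} of $T$ is
\begin{equation}\label{eq:br}
\br(T)=\sup\Bigl\{\lambda>0:\ \inf_S\sum_{v\in\partial S}\lambda^{-|v|}>0\Bigr\}.
\end{equation}
We use two results of Lyons \cite{Lyons}; see also
\cite[Theorem 5.15 and Corollary 5.10]{LP}. They serve only to identify the link
threshold, and are used for the same purpose in \cite{KLM}.
\begin{itemize}
\item[(L1)] The critical probability of Bernoulli bond percolation on $T$ is
$1/\br(T)$. Equivalently, $\blink(T)=-\log(1-1/\br(T))$.
\item[(L2)] A Galton--Watson tree with offspring mean $m\in(1,\infty)$ has
branching number $m$, almost surely on survival.
\end{itemize}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem A$'$]
Let $0<\beta<\beta_*(b)$, so that $q=q(\beta)<1/b$. Fix a finite subtree
$S\ni o$, and restrict the configuration to the finite tree $S\cup\partial S$,
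which contains every edge incident to $S$. If the root loop of the restricted
configuration avoids $\partial S$, then it is also the root loop in $T$, and its
length is finite. Proposition~\ref{prop:path} and a union bound give
\begin{equation}\label{eq:cut}
\P(|L_o|=\infty)\le q^{-2}\sum_{v\in\partial S}q^{|v|}.
\end{equation}
Since $1/q>b$, the infimum of the right-hand side over $S$ is zero by
\eqref{eq:br}. Hence $\bloop(T)\ge\beta_*(b)$.

For $0<\beta\le\blink(T)$ we have $q(\beta)<p(\beta)\le1/b$ by (L1), and
$q(0)=0$. The closed set $\{\beta\ge0:q(\beta)\ge1/b\}$ is thus disjoint from
$[0,\blink(T)]$, and so $\beta_*(b)>\blink(T)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By (L2), $\br(T)=m$ almost surely on survival. Apply Theorem A$'$ and (L1) to
each such tree.
\end{proof}

\begin{remark}
On a Galton--Watson tree, the bound $\bloop(T)\ge\beta_*(m)$ does not need the
branching number. Let $Z_n$ be the size of generation $n$. Taking $S$ to be a
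ball in \eqref{eq:cut} gives $\P(|L_o|=\infty)\le Z_nq^{n-2}$. The non-negative
martingale $Z_n/m^n$ is almost surely bounded, so this tends to zero for all
$q<1/m$ at once.
\end{remark}

\begin{remark}
As $\beta\downarrow0$ we have $q(\beta)=p(\beta)(1-\beta/180+O(\beta^2))$. The
gap given by Theorem A$'$ is therefore $(\frac1{180}+o(1))\,b^{-2}$ as
$b\to\infty$, for all $u$ and all trees with branching number $b$. This order
cannot be improved: by \cite{BU}, the gap on the $d$-ary tree is
$\bigl(\frac12u^2+\frac13(1-u)^2+o(1)\bigr)d^{-2}$.
\end{remark}

\end{document}
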